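\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}

\begin{document}

\title[Torsion points of order $70$ and $48$]
{Torsion points of order $70$ and $48$\\ on genus-$2$ Jacobians, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give elementary proofs of two theorems of Howe. The first says that a certain
genus-$2$ curve over $\QQ$ has a rational point of order $70$ on its Jacobian.
The second provides a family of genus-$2$ curves, parametrized by an elliptic
curve, whose Jacobians have a rational point of order~$48$.

The original proofs glue elliptic curves along their torsion subgroups, and use
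a computer calculation for the first theorem and Galois cohomology for the
second. Ours use the divisors of functions $y-v(x)$, with $v$ a cubic. Three
such functions give the point of order $70$. Two more, together with the
pullback of an $8$-torsion point from an elliptic curve, give the point of
order~$48$.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Mazur's classification~\cite{Mazur} of the rational torsion subgroups of
elliptic curves has no known counterpart for genus-$2$ Jacobians, and much of
what is known in genus~$2$ comes from explicit examples (see
\cite{Flynn,HLP,Leprevost,Nicholls,Ogawa}, and the census in~\cite{BNSS}). In
2014, Howe~\cite{Howe} found a curve $C_{70}$ over $\QQ$ whose Jacobian has a
rational point of order~$70$. He also found an infinite family with rational
points of order~$48$, an order for which Platonov and Petrunin~\cite{PP} had
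given two examples.

Howe's proof for $C_{70}$ identifies the curve, with the help of Magma, as the
output of the $3$-gluing algorithm of Br\"oker, Howe, Lauter, and
Stevenhagen~\cite{BHLS}. He also records a divisor of order $70$, leaving its
verification to the reader. In Section~\ref{S70} we deduce the theorem from
three factorizations of polynomials with small coefficients. The method of
collecting relations among a few rational points is that of Flynn~\cite{Flynn},
Lepr\'evost~\cite{Leprevost}, and Ogawa~\cite{Ogawa}. Our observation is that
$C_{70}$, although it was not built by this method, yields to it.

Howe's proof for order $48$ rests on two results of Howe, Lepr\'evost, and
Poonen: formulas for $2$-gluing, and a cohomological criterion for a point on a
glued Jacobian to be divisible by~$2$ \cite[Propositions~4 and~12]{HLP}. In
Section~\ref{S48} we prove his theorem, over every field he allows, without
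either result. We divide by $2$ explicitly, using the special case
\begin{equation}
\label{EQ:B}
(1-e)(\ell^2-ex^2)=(\ell-ex)^2-e(\ell-x)^2
\end{equation}
of Brahmagupta's identity. From Howe's proof we keep the elliptic curve $F$ with
its $8$-torsion point, the quadratic algebra $L$ with its element
$(s+\rho)^3(s-3\rho)$, and the idea that halving depends on a square root
in~$L$. (For explicit halving in another setting, see Zarhin~\cite{Zarhin}.)

The curves and the theorems are Howe's; what we contribute is the proofs, in
which every computation can be done by hand. We do not revisit his additional
examples of orders $27$, $28$, and~$39$.

\section{Torsion points of order \texorpdfstring{$70$}{70}}
\label{S70}

We begin with the standard description of the group law in genus~$2$
(see~\cite[Chapter~1]{CF}). Let $K$ be a field of characteristic not~$2$, let
$f\in K[x]$ be a separable sextic, and let $J$ be the Jacobian of the curve
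$y^2=f$. Let $H$ be the sum of the two points at infinity.

Suppose $v\in K[x]$ has degree at most~$3$. We regard $f-v^2$ as having six
roots in $\PP^1(\overline K)$, counting any drop in degree as roots
at~$\infty$. For a finite root $\alpha$ we set $P_\alpha=(\alpha,v(\alpha))$. If
$\infty$ is a root, we let $P_\infty$ be the point at infinity where $y/x^3$
equals the coefficient of $x^3$ in~$v$.

\begin{lemma}
\label{L:basic}
\textup{(a)} An effective divisor of degree $2$ that is not a fiber of $x$ is
linearly equivalent to no other effective divisor.

\textup{(b)} The divisor of $y-v$ is $\sum P_\alpha-3H$, the sum being over the
six roots of $f-v^2$. If $P_\alpha$ is a Weierstrass point, then $\alpha$ is a
simple root.
\end{lemma}

\begin{proof}
The fibers of $x$ are the effective canonical divisors, so (a) follows from
Riemann--Roch. For (b), let $\alpha$ be a finite root. If $v(\alpha)\ne0$, then
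$x-\alpha$ is a uniformizer and $y+v$ a unit at $P_\alpha$, so
$y-v=(f-v^2)/(y+v)$ vanishes there to the multiplicity of~$\alpha$. If
$v(\alpha)=0$, then $\alpha$ is a simple root of $f$ and hence of $f-v^2$. In
this case $y$ has a simple zero at $P_\alpha$ and $v$ has at least a double
zero, so $y-v$ has a simple zero. At infinity, argue in the same way with the
coordinates $1/x$ and~$y/x^3$.
\end{proof}

\begin{theorem}[Howe]
\label{T:70}
The equation
\[
y^2 + (2 x^3 - 3 x^2 - 41 x + 110) y = x^3 - 51 x^2 + 425 x + 179
\]
defines a genus-$2$ curve $C_{70}$ over $\QQ$ whose Jacobian contains a rational
point of order~$70$.
\end{theorem}

\begin{proof}
In the coordinates $t=x-2$ and $Y=2y+2x^3-3x^2-41x+110$, the curve is $Y^2=f$,
where
\begin{align*}
f&=4t^6+36t^5-35t^4-390t^3+1237t^2-924t+4356\\
 &=(t+6)(t^3+8t^2+5t+22)\,p, \qquad p=4t^2-20t+33.
\end{align*}
The quadratic and cubic factors have no roots modulo~$5$. So $f$ is separable,
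even modulo~$5$, and the genus is~$2$.

Let $W=(-6,0)$, so that $2W\sim H$. We map the curve to $J$ by sending $P$ to
the class of $P-W$; the hyperelliptic involution then acts as~$-1$. Let $A_0$,
$A_2$, and $A_\infty$ be the images of $(0,66)$, of $(2,72)$, and of the point
at infinity where $Y/t^3=2$. Let $T$ be the class of $W_1+W_2-H$, where $W_1$
and $W_2$ are the Weierstrass points above the roots of~$p$. Then $2T=0$, and
$T\ne0$ by Lemma~\ref{L:basic}(a).

We have the following three factorizations:
\[
\begin{array}{llrr}
\toprule
v & f-v^2 & v(0) & v(2)\\
\midrule
2t^3+9t^2-29t-66\qquad & 396\,t(t-2)(t+6)\qquad & -66 & -72\\
-2t^3+9t^2-7t+66       & 72\,t^4(t-2)           &  66 &  72\\
(5t-2)\,p              & -99\,t(t-2)^3\,p       & -66 &  72\\
\bottomrule
\end{array}
\]
By Lemma~\ref{L:basic}(b), they give the relations
\[
-A_0-A_2+3A_\infty=0,\qquad 4A_0+A_2-A_\infty=0,\qquad -A_0+3A_2+T=0.
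\]
The first two add up to $3A_0+2A_\infty=0$. Setting $G=A_0+A_\infty$, we
obtain in turn
\[
A_0=-2G,\qquad A_\infty=3G,\qquad A_2=11G,\qquad 35G=T.
\]
Thus $70G=0$ and $35G\ne0$. It remains to show that $14G$ and $10G$ are nonzero,
which we do with Lemma~\ref{L:basic}(a). The class $14G=A_\infty+A_2$ is nonzero
because the two points lie in different fibers of~$t$. The class
$5G=A_\infty-A_0$ differs from $T$ because it comes from a pair of points other
than $\{W_1,W_2\}$. Hence $5G\ne35G$, and so $10G\ne0$.
\end{proof}

\begin{remark}
The divisor recorded by Howe has class $A_0+A_2=9G$, so it does have order~$70$.
We also recover his machine computation of the full torsion subgroup. Rational
torsion injects under reduction at an odd prime of good
reduction~\cite[Appendix]{Katz}, and $\#J(\FF_5)\le(1+\sqrt5)^4<140$, so this
subgroup is generated by~$G$.
\end{remark}

\section{Torsion points of order \texorpdfstring{$48$}{48}}
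\label{S48}

Throughout this section, $K$ is a field in which $42\ne0$. We use
Lemma~\ref{L:basic} in the following form. Suppose $f-v^2$ is a constant times
$u_1u_2u_3$, where each $u_i\in K[x]$ has degree at most~$2$. If $\alpha$ and
$\alpha'$ are the two roots of $u_i$, again counting roots at~$\infty$, let
$[u_i,v]\in J(K)$ be the class of $P_\alpha+P_{\alpha'}-H$. Then
\begin{equation}
\label{EQ:sum}
[u_1,v]+[u_2,v]+[u_3,v]=0,\quad\text{and each term is nonzero.}
\end{equation}
Indeed, $P_\alpha+P_{\alpha'}$ could be a fiber of $x$ only if $\alpha=\alpha'$
and $P_\alpha$ were a Weierstrass point, which Lemma~\ref{L:basic}(b) excludes.

As in~\cite{Howe}, we first find a point of order~$24$. The $3$-torsion comes
from the well-known device of writing $f$ as a square plus a multiple of a cube
(see~\cite{BFT}).

\begin{theorem}[Howe]
\label{T:24}
For $s\in K$, define
\begin{align*}
c_4 &= -31 \big(s^4 + 42 s^2 - (32200/93) s - 147\big),\\
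c_2 &= 2^8 \big(s^8 + 84 s^6 - (3472/3) s^5 + 1470 s^4\\
    &\qquad\qquad - 48608 s^3 + 53508 s^2 + 170128 s + 21609\big),\\
c_0 &= (2^{20} \cdot7/3) s (s^2 + 7)^3 (s^2 + 63),\\
d   &= s^4 + 42 s^2 + (1736/3) s - 147.
\end{align*}
If $c_0d\ne0$, then $C_{24}^s\colon dy^2=x^6+c_4x^4+c_2x^2+c_0$ is a nonsingular
curve of genus~$2$, and its Jacobian contains a $K$-rational point of
order~$24$.
\end{theorem}

\begin{proof}
Set
\[
k=2^{12}\cdot7s/3,\qquad X=(x^2+k)/d,\qquad q=X^2-31X+256.
\]
Then
\[
d^3Xq=x^6+(3k-31d)x^4+(3k^2-62kd+256d^2)x^2+k(k^2-31kd+256d^2),
\]
and the last three coefficients expand to $c_4$, $c_2$, and~$c_0$. After we
replace $y$ with $dy$, the curve becomes
\[
y^2=f, \qquad\text{where $f=Xq$ and $x^2=dX-k$.}
\]
The cubic $Xq$ has three distinct roots in $X$, and none of them is $k/d$
because $c_0\ne0$. So $f$ is a separable sextic in~$x$.

Let $F$ be the elliptic curve $y^2=Xq$, and let $\varphi$ be the map
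$(x,y)\mapsto(X,y)$ from our curve to~$F$. The double of a point $(X,y)$ of $F$
has first coordinate $(X^2-256)^2/(2y)^2$. So if $Q$ is either of the points
$(8,24)$ and $(32,96)$, then $2Q$ has first coordinate $16$, and $4Q=(0,0)$. The
pullback homomorphism $\varphi^*\colon F(K)\to J(K)$ sends a point $P$ to the
class of $\varphi^{-1}(P)-H$. Since $\varphi^{-1}(0,0)$ is a pair of distinct
Weierstrass points, $\varphi^*(4Q)\ne0$. Thus $\varphi^*Q$ has order~$8$.

Now set $n=s^4+42s^2-147$, $\sigma=s^2+7$, and $\tau=s^2+63$, so that
\begin{equation}
\label{EQ:x2}
x^2=dX-k=nX+56s\,(31X-512)/3.
\end{equation}
From $n^2+7(56s)^2=\sigma^3\tau$ and $(31X-512)^2+63X^2=1024\,q$ we get
\[
x^4-2nx^2X+\sigma^3\tau X^2=(x^2-nX)^2+7(56s)^2X^2=(k/16)^2q.
\]
Put $u=\sigma\tau X-x^2$ and $h=x\big((s^2-21)\tau X-x^2\big)$. Since
$3\sigma-2(s^2-21)=\tau$ and $3\sigma^2-(s^2-21)^2=2n$, we have
\[
u^3+h^2=\tau^2X\,(x^4-2nx^2X+\sigma^3\tau X^2)=\mu^2f,
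\]
where $\mu=\tau k/16\ne0$. By~\eqref{EQ:sum}, the point $[u,h/\mu]$ has
order~$3$. Its sum with $\varphi^*Q$ has order~$24$.
\end{proof}

To pass from $24$ to $48$, we halve $\varphi^*Q$.

\begin{theorem}[Howe]
\label{T:48}
Let $(z,w)$ be an affine $K$-rational point on the elliptic curve
$D\colon w^2=z^3+14z^2+196z$ for which
\begin{equation}
\label{EQ:s}
s = -21 \ \frac{(z^2 + 196) (z^2 + 56 z + 196) + 32 (z + 14) (z - 14) w}
          {z^4 - 896 z^3 - 24696 z^2 - 175616 z + 38416}
\end{equation}
is defined and satisfies $c_0d\ne0$. Then the Jacobian of $C_{24}^s$ contains a
$K$-rational point of order~$48$.
\end{theorem}

\begin{proof}
We keep the notation of the preceding proof. Let $L=K[X]/(q)$, let $\beta$ be
the image of $X$ in $L$, and let $\rho=(2\beta-31)/3$, so that $\rho^2=-7$. We
first show that
\[
\theta=2(\beta-32)(s+\rho)(s-3\rho)=3(\rho-11)(s^2+21-2s\rho)
\]
is a square in~$L$. This is the only use we make of~\eqref{EQ:s}.

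If $z=0$, then $s=-21$ and $\theta=(48\rho)^2$. Otherwise put $a=w/z$ and
$b=z-196/z$. Then $z+196/z=a^2-14$ and $b^2=a^4-28a^2-588$. Dividing the
numerator and denominator of~\eqref{EQ:s} by $z^2$ gives
\[
s=-21(M+32ab)/N,
\]
where $M=a^4+28a^2-588$ and $N=a^4-924a^2-12348$. If $a=0$, then $s=-1$ and
$\theta=-768=(8b/7)^2$. Suppose that $a\ne0$. We square the equation
$Ns+21M=-21\cdot32ab$, use the factorization
\[
M^2-(32ab)^2=N\,(a^4-44a^2-28),
\]
and divide by $N$. The result is
\[
(s+21)^2a^4-7\cdot42^2(s+1)^2=84a^2(11s^2-14s+231).
\]
Subtracting $84a^2(s+21)(s+1)\rho$ from both sides completes the square on the
left:
\[
\big((s+21)a^2-42(s+1)\rho\big)^2=84a^2(11-\rho)(s^2+21-2s\rho)
=(2a\rho)^2\,\theta.
\]
Since $2a\rho$ is a unit, $\theta$ is a square in this case too.

Choose $Q=(X_0,y_0)$ from among $(8,24)$ and $(32,96)$ so that $X_0\ne k/d$, and
set $e=1-X/X_0$. We claim that $e\cdot(dX-k)$ is a square modulo~$q$. In $L$ we
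have
\[
(31\beta-512)/3=\beta\rho,\qquad -\beta=(\beta-16)^2,\qquad
(\beta-8)(\beta-32)=9(\beta-16)^2.
\]
By~\eqref{EQ:x2} and the first of these equalities,
$d\beta-k=\beta(n+56s\rho)=\beta(s+\rho)^3(s-3\rho)$. The second then gives
\[
(1-\beta/32)(d\beta-k)=(\beta-16)^2(s+\rho)^2\,\theta/64,
\]
which proves the claim for $X_0=32$. The third shows that the units $1-\beta/8$
and $1-\beta/32$ differ by a square factor, which proves it for $X_0=8$.

We can therefore write
\[
\ell^2-e\cdot(dX-k)=c\,q,
\]
with $\ell\in K[X]$ of degree at most $1$ and $c\in K$. Here $c\ne0$, because
$e\cdot(dX-k)$ has two distinct roots. Evaluating at $X_0$ shows that
$c=\lambda^2X_0$, where $\lambda=\ell(X_0)/y_0$. Now multiply by $1-e=X/X_0$,
recall that $dX-k=x^2$, and apply Brahmagupta's identity~\eqref{EQ:B}:
\[
\lambda^2f=(1-e)(\ell^2-ex^2)=(\ell-ex)^2-e\,(\ell-x)^2.
\]
As polynomials in $x$, both $e$ and $\ell-x$ have degree at most $2$, and
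$v=(\ell-ex)/\lambda$ is a cubic. So~\eqref{EQ:sum} gives
\[
[e,v]+2[\ell-x,v]=0.
\]
At the two roots of $e$ we have $X=X_0$ and $v=y_0$, so $[e,v]=\varphi^*Q$. This
point has order~$8$, and hence $[\ell-x,v]$ has order~$16$. Adding the point
$[u,h/\mu]$ of order $3$ gives a point of order~$48$.
\end{proof}

For completeness we also derive the consequence over $\QQ$ stated
in~\cite{Howe}.

\begin{corollary}
The group $D(\QQ)$ has rank~$2$, and Theorem~\textup{\ref{T:48}} yields
infinitely many pairwise nonisomorphic genus-$2$ curves over $\QQ$ whose
Jacobians have a rational point of order~$48$.
\end{corollary}

\begin{proof}
We use descent by $2$-isogeny~\cite[\S III.6]{ST}. For a curve
$w^2=z^3+Az^2+Bz$, consider the squarefree divisors $\delta$ of $B$ for which
$\delta i^4+Ai^2j^2+(B/\delta)j^4$ is a square for some coprime integers $i$
and~$j$. They form a group modulo squares, which contains the class of every
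nonzero $z$-coordinate of a rational point. If $r$ is the rank of $D(\QQ)$, then
$2^{r+2}$ is the product of the orders of these groups for $D$ and for
$D'\colon w^2=z^3-28z^2-588z$.

For $D$ the group is $\{1,7\}$: the point $(7,-49)$ gives $7$, negative $\delta$
fail over the reals, and even $\delta$ fail modulo~$4$. For $D'$ the group has
order~$8$: the points $(-14,0)$, $(42,0)$, and $(-7,49)$ give independent
classes, and $\delta=-1$ fails modulo~$7^3$. So $r=2$.

The function~\eqref{EQ:s} equals $-21$ at $(0,0)$ and $3$ at $(7,-49)$. It is
therefore nonconstant and takes infinitely many values on $D(\QQ)$, all but
finitely many with $c_0d\ne0$. The isomorphism class of $C_{24}^s$ determines,
up to finitely many choices, the cross-ratio of the branch points
$\pm\sqrt{-k}$ and $\pm\sqrt{d\beta-k}$, and hence also~$d/k$. As $d/k$ is a
nonconstant function of $s$, each isomorphism class arises from only finitely
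many~$s$.
\end{proof}

\end{document}
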